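\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\hgl}{\widehat{\mathfrak{gl}}_\infty}
\newcommand{\hf}{\frac12}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\bt}{{\bf t}}
\newcommand{\bz}{{\bf z}}
\newcommand{\X}{\mathsf X}
\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bloch-Okounkov functions from one determinant]
{The Bloch-Okounkov functions of classical type from one Vandermonde determinant}
\author{Claude}
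\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor and Wang used five Howe dualities to express the $n$-point
functions of integrable modules over $b_\infty$, $c_\infty$ and
$d_\infty$ through the Bloch-Okounkov function. Above level one their
formulas are false as printed: the $n$ points must be distributed
among the factors of a product, rather than repeated in each factor.

In this paper we prove the corrected theorem for all three types, all
levels, all weights and all $n$, by reading off one coefficient of a
Vandermonde determinant. No duality or Fock space is used. As a
byproduct, we determine the $n$-point functions of all irreducible
integrable modules of type $D$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The earlier works}

The Bloch-Okounkov function $F_{bo}$ is a sum over partitions which
was evaluated by theta functions in \cite{BO}; shorter proofs are due
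to Okounkov \cite{Ok} and Zagier \cite{Z}. It is also a trace on a
$\hgl$-module of level one. Cheng and Wang \cite{CW} studied such
traces at higher levels, and Taylor and Wang \cite{TW} studied them
for the subalgebras $b_\infty,c_\infty,d_\infty$.

The main result of \cite{TW} consists of Theorems 3.3, 4.1, 5.1, 6.1
and 7.1 there (we refer throughout to the arXiv version). They write
the $n$-point function as an alternating sum over a finite Weyl group.
Each of the five cases rests on its own Howe duality from \cite{W},
and on the representations of an orthogonal, symplectic, pin or spin
group.

\subsection{The goal}

Our goal is a short, uniform proof of this result. Its statement must
first be repaired, because \emph{the printed formulas are false at
every level greater than one}. For $d_\infty$ at level $2$, with
$\la=0$ and $n=1$, the constant term in $q$ is
$4/(t^{\hf}-t^{-\hf})$ by definition, whereas \cite[Theorem 3.3]{TW}
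gives $4/(t^{\hf}-t^{-\hf})^2$.

Theorem~\ref{th:main} is the corrected statement. It keeps the
definitions and the whole range of parameters of \cite{TW}, and it
reduces to the printed formulas at levels $\hf$ and $1$. The error is
located in Remark~\ref{rem:error}.

\subsection{Our approach}

An $n$-point function is a Taylor coefficient of a character, as in
\cite{BO}, so we compute the character. In rank $N$, Weyl's formula
presents it as an $N\times N$ minor. We add $l$ rows and $l$ columns
to complete this minor to a Vandermonde determinant. The determinant
factors, and the minor is one of its coefficients. This produces the
sum over the Weyl group in all five cases at once. A substitution of
variables then gives the $n$-point functions.

The argument of \cite{TW} can also be repaired, but it then still
needs the five dualities in addition to Weyl's formulas and the
Bloch-Okounkov formula. We need only the latter two. We also include
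a proof of the Bloch-Okounkov formula, so that beyond elementary
highest weight theory we quote only Weyl's character and denominator
formulas and Jacobi's triple product.

The tools have known sources. Expanding a large determinant to obtain
a dual Cauchy identity is a classical device; see Jimbo-Miwa
\cite{JM}, Bump-Gamburd \cite{BG}, and, for general monic
polynomials, Itoh \cite[Section 6]{It}. Theorem~\ref{th:char} is a
dual Jacobi-Trudi formula (cf. \cite[\S 24.2]{FH}) and is not new as a
statement: it follows from \cite{W}, and formulas of this kind in
infinite rank appear in Lam-Zhang \cite{LZ} and Heo \cite{He}.
Lemma~\ref{lem:maya} is the usual encoding of partitions by subsets
(cf. \cite{Ok}), and the cancellation in Lemma~\ref{lem:bo} is
Zagier's \cite{Z}. Our contribution is the correction and the single
direct derivation of all five cases.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the quoted
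formulas. Section~\ref{sec:char} computes the characters.
Section~\ref{sec:npt} proves the main theorem; its last two
subsections contain byproducts.

\section{The preliminaries}\label{sec:prelim}

\subsection{The Lie algebras}

Let $\hgl$ be the Lie algebra of matrices $(a_{ij})_{i,j\in\Z}$ with
finitely many nonzero diagonals, extended by a central element $C$
through the cocycle $\tr([J,A]B)$, where $J=\sum_{i\le0}E_{ii}$. Its
subalgebras $\g=d_\infty,c_\infty,b_\infty$ contain $C$ and are
defined respectively by
$$
a_{ij}=-a_{1-j,1-i},\qquad a_{ij}=-(-1)^{i+j}a_{1-j,1-i},\qquad
a_{ij}=-a_{-j,-i}.
$$
For $i\ge1$, put $h_i=E_{ii}-E_{1-i,1-i}$ in $c_\infty,d_\infty$ and
$h_i=E_{ii}-E_{-i,-i}$ in $b_\infty$. In terms of $\eta_i=C-h_i$, the
simple coroots are
$$
H_i=\eta_{i+1}-\eta_i\quad(i\ge1),\qquad
H_0=\begin{cases}
\eta_1+\eta_2&\text{for }d_\infty,\\
\eta_1&\text{for }c_\infty,\\
2\eta_1&\text{for }b_\infty.
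\end{cases}
$$
Thus for $N\ge4$ the Chevalley generators $e_i,f_i$ with $0\le i<N$
generate a simple Lie algebra $\g_N$ of type $D_N$, $C_N$ or $B_N$,
with standard Cartan basis $\eta_1,\dots,\eta_N$.

We write $L(\Lambda)$ for the irreducible $\g$-module with highest
weight $\Lambda$ and highest weight vector $v_\Lambda$. It is spanned
by the vectors $f_{i_1}\cdots f_{i_r}v_\Lambda$, and only multiples of
$v_\Lambda$ are killed by all $e_i$. As usual, an infinite sum
$\sum a_ih_i$ acts term by term.

\subsection{The modules}

Write the level as $\kappa=l+\delta/2$, with $l\in\Z_{\ge0}$ and
$\delta\in\{0,1\}$. The five cases of \cite{TW}, and the constants we
attach to them, are as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|cc|cccc}
\g&\kappa&\eps&W&\alpha&\beta&s&s'\\ \hline
d_\infty&l&0&W(D_l)&0&0&+&+\\
d_\infty&l+\hf&0&W(B_l)&0&\hf&+&-\\
c_\infty&l&0&W(C_l)&1&1&-&-\\
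b_\infty&l&\hf&W(D_l)&\hf&\hf&-&+\\
b_\infty&l+\hf&\hf&W(B_l)&\hf&1&-&-
\end{array}
$$
In each row $\beta=\alpha+\delta/2$, and the half sum $\rho$ of the
positive roots for the Weyl group $W$ has coordinates
$\rho_a=l-a+\beta-\eps$. The group $W$ is trivial for $l=0$ and for
$D_1$.

Let $m=(m_1\ge\dots\ge m_l\ge0)$ be a partition with conjugate $m'$,
and put $\la=(m_1+\eps,\dots,m_l+\eps)$. Define a dominant integral
weight $\Lambda$ by
$$
\Lambda(C)=\kappa,\qquad \Lambda(h_i)=m_i'.
$$
For $d_\infty$, let $\overline\Lambda$ be obtained from $\Lambda$ by
changing the sign of $\Lambda(\eta_1)$, keeping the values on $C$ and
the other $\eta_i$. Set
$$
M_\la=\begin{cases}
L(\Lambda)\oplus L(\overline\Lambda)&\text{if }\g=d_\infty\text{ and }
\overline\Lambda\ne\Lambda,\\
L(\Lambda)&\text{otherwise.}
\end{cases}
$$
Evaluating on the $H_i$ shows that these are exactly the modules on
which \cite{TW} takes traces. The weight $\overline\Lambda$ is called
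$\Lambda(\la\otimes\det)$ there.

\subsection{The formulas of Weyl}

Put $[x]^\pm_p=x^p\pm x^{-p}$ for $p>0$, and $[x]^+_0=1$. Let $V$ be
the irreducible $\g_N$-module with dominant integral highest weight
$0\le\mu_1\le\dots\le\mu_N$. In type $D$ with $\mu_1>0$, add to it the
module with highest weight $(-\mu_1,\mu_2,\dots,\mu_N)$. The character
formula \cite[\S24.2]{FH} reads
\begin{equation}\label{eq:weyl}
\tr_V x_1^{\eta_1}\cdots x_N^{\eta_N}
=\frac{\det\big([x_j]^s_{\mu_i+i-1+\alpha}\big)_{i,j=1}^N}
{\det\big([x_j]^s_{i-1+\alpha}\big)_{i,j=1}^N}.
\end{equation}
The right side is invariant under each $x_j\mapsto x_j^{-1}$. With
$v_a=z_a+z_a^{-1}$, the denominator formula for $W$ reads
\begin{equation}\label{eq:denom}
\sum_{\sigma\in W}\sgn(\sigma)\,\bz^{\sigma\rho}
=\prod_{a=1}^l\omega(z_a)\prod_{a<b}(v_a-v_b),
\end{equation}
where $\omega(z)$ is $1$, $z^{\hf}-z^{-\hf}$, $z-z^{-1}$ for $D_l$,
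$B_l$, $C_l$ respectively. In every row of the table,
\begin{equation}\label{eq:table}
[y]^s_\beta=(y^{\hf}+y^{-\hf})^\delta\,[y]^s_\alpha,\qquad
[z]^{s'}_\beta=[z]^+_\eps\,\omega(z).
\end{equation}

\subsection{Theta functions}

Let $(a;q)_\infty=\prod_{r\ge0}(1-aq^r)$ and
$$
\Theta(t)=(t^{\hf}-t^{-\hf})
\frac{(qt;q)_\infty(qt^{-1};q)_\infty}{(q;q)_\infty^2},\qquad
\Theta^{(j)}=\Big(t\frac d{dt}\Big)^j\Theta .
$$
Jacobi's triple product identity states that
\begin{equation}\label{eq:jacobi}
\sum_{k\in\hf+\Z}(-1)^{k-\hf}q^{k^2/2}t^k
=q^{1/8}(q;q)_\infty^3\,\Theta(t).
\end{equation}
For $\bt=(t_1,\dots,t_n)$, define
\begin{equation}\label{eq:Fbo}
F_{bo}(\bt)=\frac1{(q;q)_\infty}\sum_{\pi\in S_n}
\frac{\det\Big(\frac{\Theta^{(j-i+1)}(T_{n-j})}{(j-i+1)!}\Big)_{i,j=1}^n}
{\Theta(T_1)\cdots\Theta(T_n)},
\end{equation}
where $T_p=t_{\pi(1)}\cdots t_{\pi(p)}$, $T_0=1$, and entries with
$j-i+1<0$ vanish. For $n=0$ this is $(q;q)_\infty^{-1}$. For
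$I\subseteq[n]=\{1,\dots,n\}$ we write $\bt_I=(t_j)_{j\in I}$. All
series in $q$ are formal, with coefficients rational in the
$t_j^{1/2}$.

\section{Characters of integrable modules}\label{sec:char}

\subsection{The character formula}

Let $\ch M=\tr_M\prod_{i\ge1}y_i^{h_i}$. Define power series $\chi_k$
and $P$ in $y_1,y_2,\dots$ by
\begin{equation}\label{eq:chi}
\sum_{k\in\eps+\Z}\chi_kz^k=[z]^+_\eps\prod_{i\ge1}(1+zy_i)(1+z^{-1}y_i),
\qquad P=\prod_{i\ge1}(1+y_i).
\end{equation}
In a sum over $\sigma\in W$ we always write
$(k_1,\dots,k_l)=\la+\rho-\sigma\rho$.

\begin{theorem}\label{th:char}
In all five cases,
$$
\ch M_\la=P^\delta\sum_{\sigma\in W}\sgn(\sigma)\,
\chi_{k_1}\cdots\chi_{k_l}.
$$
\end{theorem}

The proof uses the Chebyshev polynomials $Q_p$, $p\ge0$, given by
\begin{equation}\label{eq:Q}
Q_p(y+y^{-1})=\frac{[y]^s_{p+\beta}}{[y]^s_\beta},\qquad
Q_p(-z-z^{-1})=(-1)^p\frac{[z]^{s'}_{p+\beta}}{[z]^{s'}_\beta}.
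\end{equation}
The first quotient is a Laurent polynomial with top term $y^p$,
invariant under $y\mapsto y^{-1}$, so it defines a monic polynomial
$Q_p$ of degree $p$. The second formula follows on putting $y=-z$,
since $s'=(-1)^{2\beta}s$. By row operations,
\begin{equation}\label{eq:vdm}
\det\big(Q_{i-1}(x_j)\big)_{i,j=1}^r
=\Delta(x_1,\dots,x_r):=\prod_{i<j}(x_j-x_i).
\end{equation}

\subsection{The character as a minor}

Fix $N\ge\max(4,m_1)$, and put $u_j=y_j+y_j^{-1}$ for $j\le N$. Let
$M^N\subseteq M_\la$ be the $\g_N$-submodule generated by the one or
two highest weight vectors. Then $M_\la$ is the increasing union of
the $M^N$.

\begin{lemma}\label{lem:minor}
We have
$$
\ch M^N=\prod_{j=1}^Ny_j^l(1+y_j)^\delta\cdot
\frac{\det\big(Q_{l+i-1-m_i'}(u_j)\big)_{i,j=1}^N}{\Delta(u)}.
$$
\end{lemma}

\begin{proof}
For $i\ge N$, the generator $e_i$ commutes with $f_0,\dots,f_{N-1}$,
so it kills $U(\g_N)v_\Lambda$. A $\g_N$-singular vector in this space
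is therefore killed by all $e_i$, and is a multiple of $v_\Lambda$.
Hence $U(\g_N)v_\Lambda$ is irreducible, with highest weight
$\mu_i=\kappa-m_i'$. The same argument applies to $\overline\Lambda$,
so $M^N$ is the module $V$ of \eqref{eq:weyl}.

On $M^N$ we have $h_j=\kappa-\eta_j$ for $j\le N$ and $h_j=0$ for
$j>N$. Thus $\ch M^N$ is $(y_1\cdots y_N)^\kappa$ times
\eqref{eq:weyl} at $x_j=y_j$. Since
$\mu_i+i-1+\alpha=(l+i-1-m_i')+\beta$, the numerator is
$\prod_j[y_j]^s_\beta$ times the determinant in the lemma. The
denominator is $\prod_j[y_j]^s_\alpha\cdot\Delta(u)$, by
\eqref{eq:vdm} with $\alpha$ in place of $\beta$. Now use the first
identity in \eqref{eq:table}.
\end{proof}

\subsection{Completing the minor}

\begin{proof}[Proof of Theorem~\ref{th:char}]
Let $D$ be the determinant with rows $p=0,\dots,N+l-1$ whose row $p$
is
$$
\Big((-1)^p[z_l]^{s'}_{p+\beta},\ \dots,\ (-1)^p[z_1]^{s'}_{p+\beta},\
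Q_p(u_1),\ \dots,\ Q_p(u_N)\Big).
$$
By \eqref{eq:Q} and \eqref{eq:vdm},
$$
D=\prod_{a=1}^l[z_a]^{s'}_\beta\cdot
\Delta(-v_l,\dots,-v_1,u_1,\dots,u_N).
$$
We have $y_j(u_j+v_a)=(1+z_ay_j)(1+z_a^{-1}y_j)$. Together with
\eqref{eq:denom} and the second identity in \eqref{eq:table}, this
gives
\begin{multline}\label{eq:key}
(-1)^{\binom l2}\,\frac{(y_1\cdots y_N)^l}{\Delta(u)}\,D\\
=\sum_{\sigma\in W}\sgn(\sigma)\,\bz^{\sigma\rho}\cdot
\prod_{a=1}^l\Big([z_a]^+_\eps\prod_{j=1}^N(1+z_ay_j)(1+z_a^{-1}y_j)\Big).
\end{multline}

We take the coefficient of $\bz^{\la+\rho}$. Here
$\la_a+\rho_a=p_a+\beta$ with $p_a=m_a+l-a$. The variable $z_a$ occurs
in just one column of $D$, and the coefficient of $z_a^{p_a+\beta}$ in
that column is $(-1)^{p_a}$ times the unit vector in row $p_a$.
Expanding along these $l$ columns contributes the further sign
$(-1)^{\sum p_a-\binom l2}$. So the coefficient of $\bz^{\la+\rho}$ in
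$(-1)^{\binom l2}D$ is the minor of the last $N$ columns obtained by
deleting the rows $p_1,\dots,p_l$.

The remaining rows are $l+i-1-m_i'$ for $1\le i\le N$. Indeed, these
$N$ numbers increase strictly and lie in $[0,N+l-1]$, and
$$
p_a-(l+i-1-m_i')=(m_a-i)+(m_i'-a)+1
$$
is positive if $i\le m_a$ and negative otherwise. The minor is
therefore the one in Lemma~\ref{lem:minor}.

Thus the coefficient on the left of \eqref{eq:key} is
$\ch M^N/\prod_{j\le N}(1+y_j)^\delta$. On the right it is
$\sum_\sigma\sgn(\sigma)\chi_{k_1}\cdots\chi_{k_l}$ with $y_j=0$ for
$j>N$. Letting $N\to\infty$ coefficientwise proves the theorem.
\end{proof}

\section{Correlation functions on modules of arbitrary level}
\label{sec:npt}

\subsection{The $n$-point functions}

Put $r_i=i-\hf+\eps$ and
$\gamma(t)=(t^\eps+t^{-\eps})/(t^{\hf}-t^{-\hf})$, and define
$$
L_0=\sum_{i\ge1}r_ih_i+\frac{\eps^2}2\,C,\qquad
\X(t)=\sum_{i\ge1}(t^{r_i}-t^{-r_i})h_i+\gamma(t)\,C.
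$$
According to the type, $\X(t)$ is the operator $\mathsf D(t)$,
$\mathsf C(t)$ or $\mathsf B(t)$ of \cite{TW}. The energy operator
$L_0$ is normalized as on the Fock spaces of \cite{TW}. In particular
it acts on $v_\Lambda$ by $\hf\|\la\|^2$, plus $\frac1{16}$ in the
last row of the table.

\begin{definition}[\cite{TW}]
The $n$-point function of level $\kappa$ attached to $\la$ is
$$
\fX^\kappa_\la(\bt)=\tr_{M_\la}q^{L_0}\X(t_1)\cdots\X(t_n).
$$
For $b_\infty$ and $d_\infty$, we write $\fX^{\hf}(\bt)$ for the
unique such function of level $\hf$.
\end{definition}

For $k\in\eps+\Z$, set
$$
G_k(\bt)=\sum_{\tau\in\{\pm1\}^n}\tau_1\cdots\tau_n\,
(t_1^{\tau_1}\cdots t_n^{\tau_n})^k\,
F_{bo}(t_1^{\tau_1},\dots,t_n^{\tau_n}).
$$
In particular $G_k(\emptyset)=(q;q)_\infty^{-1}$.

\begin{theorem}\label{th:main}
At integral level, for $b_\infty$, $c_\infty$ and $d_\infty$,
$$
\fX^l_\la(\bt)=\sum_{\sigma\in W}\sgn(\sigma)\,
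q^{\frac{\|\la+\rho-\sigma\rho\|^2}2}
\sum_{I_1\sqcup\dots\sqcup I_l=[n]}\ \prod_{a=1}^lG_{k_a}(\bt_{I_a}).
$$
At half-integral level, for $b_\infty$ and $d_\infty$,
$$
\fX^{l+\hf}_\la(\bt)=\sum_{\sigma\in W}\sgn(\sigma)\,
q^{\frac{\|\la+\rho-\sigma\rho\|^2}2}\!\!
\sum_{I_0\sqcup\dots\sqcup I_l=[n]}\!\!\fX^{\hf}(\bt_{I_0})
\prod_{a=1}^lG_{k_a}(\bt_{I_a}).
$$
The inner sums run over ordered decompositions, with empty parts
allowed. The functions of level $\hf$ are determined recursively by
$\fX^{\hf}(\emptyset)=q^{\eps^2/4}(-q^{\hf+\eps};q)_\infty$ and
\begin{equation}\label{eq:half}
\sum_{I\sqcup J=[n]}\fX^{\hf}(\bt_I)\,\fX^{\hf}(\bt_J)
=4^{-\eps}\sum_{k\in\eps+\Z}q^{k^2/2}G_k(\bt).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:error}
The recursion \eqref{eq:half} is that of \cite[Propositions 4.2,
7.2]{TW}. The five formulas printed in \cite{TW} have, in place of our
inner sum, the single product in which every $I_a$ equals $[n]$. This
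makes no difference for $\kappa=\hf,1$.

For $\kappa>1$, take $m=0$ and $n=1$. The lowest energy space of
$M_\la$ is $\C v_\Lambda$, so the lowest coefficient of
$\fX^\kappa_\la(t)$ is $\kappa\gamma(t)$. In the printed formulas the
lowest coefficient comes from $\sigma=1$ and equals
$2^{-\delta}\gamma(t)^{l+\delta}$, which has a multiple pole at $t=1$.
So they fail in all five cases.

The faulty step is \cite[Lemmas 3.5, 3.8]{TW} and its analogues, where
the trace on a tensor product is taken to be the product of the
traces. But $\X(t)$ lies in the Lie algebra, so it acts on a tensor
product as a sum over the factors. The same step occurs in type $A$ in
\cite[Lemma 3.2]{CW}. The printed product form does hold when each
$\X(t_j)$ is replaced by an exponential; this is \eqref{eq:exp} below.
\end{remark}

\subsection{Two lemmas at level one}

For a partition $\nu$, let $A_\nu(t)=\sum_{i\ge1}t^{\nu_i-i+\hf}$.
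Summing the geometric tail makes this a rational function of $t^{1/2}$.
For example, $A_\emptyset(t)=1/(t^{\hf}-t^{-\hf})$.

\begin{lemma}\label{lem:maya}
The monomials $\prod y_i^{n_i}$ of $\chi_k$, counted with
multiplicity, are in bijection with the partitions $\nu$, in such a
way that
\begin{align}
\sum_in_ir_i+\frac{\eps^2}2&=|\nu|+\frac{k^2}2,\label{eq:energy}\\
\sum_in_i(t^{r_i}-t^{-r_i})+\gamma(t)
&=t^kA_\nu(t)-t^{-k}A_\nu(t^{-1}).\label{eq:eigen}
\end{align}
\end{lemma}

\begin{proof}
Encode a term in the expansion of the first product in \eqref{eq:chi}
by a set $S\subset\hf+\eps+\Z$. We put $r_i\in S$ iff $zy_i$ is
chosen, $-r_i\notin S$ iff $z^{-1}y_i$ is chosen, and, when
$\eps=\hf$, $0\in S$ iff $z^{1/2}$ is chosen. We obtain once each set
that is bounded above and has complement bounded below. Listing its
elements in decreasing order writes such a set uniquely as
$$
S=\{\nu_i-i+\tfrac12+k\mid i\ge1\},\qquad
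\nu\text{ a partition},\quad k\in\eps+\Z .
$$
Then $\sum_{p\in S}t^p=t^kA_\nu(t)$.

The set with $\nu=\emptyset$ and $k=-\eps$ encodes the term
$z^{-\eps}$ and satisfies both identities. Inserting a point $p$ into
any $S$ adds $t^p-t^{-p}$ to both sides of \eqref{eq:eigen}, which
therefore always holds. It also adds $1$ to the exponent of $z$, and
$p$ to $\sum n_ir_i$. For $\nu=\emptyset$, passing from $k$ to $k+1$
inserts the point $k+\hf=\hf(k+1)^2-\hf k^2$. Adding a box to $\nu$
replaces some point $p$ by $p+1$. Hence the exponent of $z$ is always
$k$, and \eqref{eq:energy} always holds.
\end{proof}

The next lemma is the theorem of \cite{BO}, which \cite{TW} quotes.
We prove it by Zagier's method \cite{Z}.

\begin{lemma}\label{lem:bo}
We have $\sum_\nu q^{|\nu|}A_\nu(t_1)\cdots A_\nu(t_n)=F_{bo}(\bt)$.
\end{lemma}

\begin{proof}
Call the left side $F(\bt)$. The case $n=0$ is clear, so let $n\ge1$.
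Take $\eps=\hf$ in the preceding proof. Inserting $0$ into a set $S$
raises both $k$ and $t^kA_\nu(t)$ by $1$. It leaves the $n_i$, and
hence $|\nu|+k^2/2$, unchanged. The terms of the following sum
therefore cancel in pairs:
$$
\sum_{k\in\hf+\Z}\sum_\nu(-1)^{k-\hf}q^{|\nu|+k^2/2}
\prod_{j=1}^n\big(t_j^kA_\nu(t_j)-k\big)=0.
$$
Expanding the product and using \eqref{eq:jacobi}, we get
\begin{equation}\label{eq:rec}
\sum_{I\subseteq[n]}(-1)^{n-|I|}\,
\Theta^{(n-|I|)}\Big(\prod_{j\in I}t_j\Big)F(\bt_I)=0.
\end{equation}
This determines $F$ by induction on $n$, so it remains to check
\eqref{eq:rec} for $F_{bo}$.

Fix $\pi$, and let $R_p$ be the quotient in \eqref{eq:Fbo} formed from
the first $p$ variables $t_{\pi(1)},\dots,t_{\pi(p)}$, with $R_0=1$.
The matrix in $R_n$ vanishes below its subdiagonal, which is
$\Theta(T_{n-1}),\dots,\Theta(T_1)$. Its lower right $p\times p$
corner is the matrix in $R_p$. Expansion along the first row gives
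$$
\Theta(T_n)R_n=\sum_{j=1}^n\frac{(-1)^{j-1}}{j!}\,
\Theta^{(j)}(T_{n-j})\,R_{n-j}.
$$
Now sum over $\pi$. The $j!$ orderings of the last $j$ variables
cancel the factorial, and we obtain \eqref{eq:rec} for $F_{bo}$.
\end{proof}

\subsection{From characters to $n$-point functions}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take commuting variables $\xi_1,\dots,\xi_n$ with $\xi_j^2=0$, and
write $\xi_I=\prod_{j\in I}\xi_j$. Substitute
\begin{equation}\label{eq:subst}
y_i=q^{r_i}\exp\sum_j\xi_j(t_j^{r_i}-t_j^{-r_i}),\qquad
w=q^{\eps^2/2}\exp\sum_j\xi_j\gamma(t_j).
\end{equation}
This is allowed in any power series in the $y_i$, because the $r_i$
are positive and tend to infinity. By the definitions of $L_0$ and
$\X(t)$,
$$
w^C\prod_iy_i^{h_i}=q^{L_0}\exp\sum_j\xi_j\X(t_j)
=q^{L_0}\prod_j\big(1+\xi_j\X(t_j)\big).
$$
So Theorem~\ref{th:char}, multiplied by $w^\kappa$, becomes
\begin{equation}\label{eq:exp}
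\sum_{I\subseteq[n]}\xi_I\,\fX^\kappa_\la(\bt_I)
=(w^{\hf}P)^\delta\sum_{\sigma\in W}\sgn(\sigma)
\prod_{a=1}^l(w\chi_{k_a}).
\end{equation}
The case $\kappa=\hf$ says that
$w^{\hf}P=\sum_I\xi_I\fX^{\hf}(\bt_I)$. Lemmas~\ref{lem:maya} and
\ref{lem:bo} give
\begin{align*}
w\chi_k&=\sum_\nu q^{|\nu|+k^2/2}\prod_{j=1}^n
\Big(1+\xi_j\big(t_j^kA_\nu(t_j)-t_j^{-k}A_\nu(t_j^{-1})\big)\Big)\\
&=q^{k^2/2}\sum_{I\subseteq[n]}\xi_I\,G_k(\bt_I).
\end{align*}
The first two formulas of the theorem are now the coefficient of
$\xi_1\cdots\xi_n$ in \eqref{eq:exp}.

Putting $z=1$ in \eqref{eq:chi} gives
$(w^{\hf}P)^2=4^{-\eps}\sum_kw\chi_k$, and the same coefficient here
is \eqref{eq:half}. Finally, $\fX^{\hf}(\emptyset)$ is the value of
$w^{\hf}P$ at $\xi=0$.
\end{proof}

For $n=1$ we have $G_k(t)=(t^k+t^{-k})/((q;q)_\infty\Theta(t))$. The
correct form of \cite[Theorem 3.2]{TW} is therefore
$$
\fX^l_\la(t)=\frac1{(q;q)_\infty^l\,\Theta(t)}
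\sum_{\sigma\in W}\sgn(\sigma)\,q^{\frac{\|\la+\rho-\sigma\rho\|^2}2}
\sum_{a=1}^l(t^{k_a}+t^{-k_a}).
$$

\subsection{The refined functions of type $D$}

Let $\g=d_\infty$ and $\overline\Lambda\ne\Lambda$. The first question
in \cite[Section 1.4]{TW} asks for the $n$-point functions of
$L(\Lambda)$ and $L(\overline\Lambda)$ separately. Their sum is
$\fX^\kappa_\la$, so it suffices to find the first minus the second,
which we call $\mathfrak Y^\kappa_\la$.

Let a tilde denote the substitution $q^{1/2}\mapsto-q^{1/2}$. When
$\kappa=l$ we have $m_l=0$, and we write $\mathfrak C^{l-1}_m$ for the
$c_\infty$-function of level $l-1$ attached to $(m_1,\dots,m_{l-1})$.
At level $0$ this is the trace on the trivial module.

\begin{prop}
We have $\mathfrak Y^{l+\hf}_\la=(-1)^{|m|}\,\widetilde\fX^{l+\hf}_\la$
and
$$
\mathfrak Y^l_\la(\bt)=\sum_{I\sqcup J\sqcup K=[n]}
\fX^{\hf}(\bt_I)\,\widetilde\fX^{\hf}(\bt_J)\,
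\mathfrak C^{l-1}_m(\bt_K).
$$
\end{prop}

\begin{proof}
Under \eqref{eq:subst}, the tilde fixes $w$ and changes the sign of
every $y_i$. Every root of $d_\infty$ is even on $\sum h_i$. For
$\kappa=l+\hf$, the values of $\Lambda$ and $\overline\Lambda$ on
$\sum h_i$ are $|m|$ and $|m|+2\kappa-2m_1'$, which have opposite
parity. This proves the first formula.

Let $\kappa=l$. In rank $N$, the difference of the two characters is
given by \eqref{eq:weyl} with the sign $-$ in the numerator only
\cite[\S24.2]{FH}. That numerator is the type $C$ numerator for the
weight $(\mu_i-1)_i$. The type $C$ denominator is
$\prod_j(x_j-x_j^{-1})$ times the type $D$ denominator. Put
$x_j=y_j^{-1}$, multiply by $(y_1\cdots y_N)^l$, and let $N\to\infty$.
We find that $\ch L(\Lambda)-\ch L(\overline\Lambda)$ is
$\prod_i(1-y_i^2)$ times the $c_\infty$-character of level $l-1$
attached to $m$. Since
$w\prod_i(1-y_i^2)=(w^{\hf}P)(w^{\hf}\widetilde P)$, the second
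formula follows on multiplying by $w^l$ and taking the coefficient of
$\xi_1\cdots\xi_n$.
\end{proof}

\subsection{The $q$-dimensions}

Take $n=0$ in Theorem~\ref{th:main}. As in \cite{TW}, the identity
$\hf\|\la+\rho-\sigma\rho\|^2=\hf\|\la\|^2+(\la+\rho,\rho-\sigma\rho)$
and the denominator formula turn the sum over $W$ into a product over
its positive roots $\theta$:
$$
\tr_{M_\la}q^{L_0}
=\frac{\fX^{\hf}(\emptyset)^\delta\;q^{\|\la\|^2/2}}{(q;q)_\infty^l}
\prod_{\theta>0}\big(1-q^{(\la+\rho,\theta)}\big).
$$
These are the five $q$-dimension formulas of \cite{TW}, with the
misprint $(-q^{-\hf};q)_\infty$ in Section 4.5 there read as
$(-q^{\hf};q)_\infty$.

\end{document}
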